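\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\od}{\overrightarrow{d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\din}{\operatorname{in}}
\newcommand{\dout}{\operatorname{out}}
\newcommand{\eps}{\varepsilon}

\title{The exact maximum oriented diameter of graphs\\ of large diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(d)$ be the least integer such that every bridgeless graph of
diameter $d$ has a strong orientation of diameter at most $f(d)$.
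A construction going back to Chv\'atal and Thomassen (1978) gives
$f(d)\ge\lfloor(d+1)^2/2\rfloor$, and the best known upper bound
is larger by $18$.
We prove that $f(d)=\lfloor(d+1)^2/2\rfloor$ for every $d\ge580$.
We also prove a stability result: in this range, a graph whose oriented
diameter exceeds $f(d)-d+579$ has a vertex of eccentricity $d/2$,
or two adjacent vertices of eccentricity $(d+1)/2$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite, simple and connected.
By a theorem of Robbins~\cite{R39}, the graphs admitting a
\emph{strong} (that is, strongly connected) orientation are exactly the
bridgeless ones. The \emph{oriented diameter} $\od(G)$ of a bridgeless
graph $G$ is the least diameter of such an orientation. Put
\[
 f(d)=\max\{\od(G):G\text{ is bridgeless of diameter }d\},
 \qquad
 F(d)=\left\lfloor\frac{(d+1)^2}{2}\right\rfloor.
\]
We write $\dist$ for undirected distance in $G$, and $\dist_D$ for
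directed distance in an oriented subgraph $D$.
The \emph{eccentricity} of a vertex is its largest distance to another
vertex, and the \emph{radius} is the least eccentricity.
A \emph{geodesic} is a shortest path of $G$.
A subgraph is \emph{$t$-step dominating} if every vertex of $G$ lies
within distance $t$ of it.

Chv\'atal and Thomassen~\cite{CT78} showed that
$F(d)\le f(d)\le2d^2+2d$; see Kwok, Liu and West~\cite{KLW10} for the
corrected construction when $d$ is odd.
The leading coefficient of the upper bound was lowered to $1.373$ by
Babu, Benson, Rajendraprasad and Vaka~\cite{BBRV21}, and to $1$ by
Ai, Lei and Ren~\cite{ALR26}.
The optimal coefficient was reached by Ai, Feng, Lei and
Ren~\cite{AFLR26}, who proved $f(d)\le\frac12d^2+7d$, and by Chen, Lin,
Wang and Zheng~\cite{CLWZ26}, who proved $f(d)\le\lceil d^2/2\rceil+6d$.
The two groups then jointly obtained~\cite{Joint26}
\[
 F(d)\le f(d)\le F(d)+18\qquad(d\ge2).
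\]

Exact values have been known only for very small diameters.
We have $f(2)=6$~\cite{CT78} and $f(3)=9$~\cite{KLW10,WC22}, and both
values exceed $F(d)$. For the next case, Feng, Lei, Lian and
Ren~\cite{FLLR26} proved $f(4)\le16$, while $F(4)=12$.
We show that the lower bound is exact for all large $d$.

Throughout, $G$ is a bridgeless graph of diameter $d$ and radius $\rho$,
and
\[
 R=\lfloor d/2\rfloor,\qquad \eps=d-2R,\qquad
 \delta=\rho-R,\qquad g(s)=s(s+1).
\]
Thus $0\le\delta\le R+1$ and $F(d)=2g(R)+\eps(2R+2)$.
Call $G$ \emph{centered} if either $d$ is even and some vertex has
eccentricity $R$, or $d$ is odd and two adjacent vertices have
eccentricity $R+1$.

\begin{theorem}\label{thm:main}
Every bridgeless graph $G$ of diameter $d\ge580$ satisfies
$\od(G)\le F(d)$. If $G$ is not centered, then
\begin{equation}\label{eq:gap}
 \od(G)\le F(d)-d+579.
\end{equation}
In particular, $f(d)=\lfloor(d+1)^2/2\rfloor$ for every $d\ge580$, and
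every graph attaining this value is centered.
\end{theorem}

For even $d$, the bound~\eqref{eq:gap} is best possible up to the additive
constant. Our argument does not determine $f(d)$ for $4\le d\le579$.
As in~\cite{BBRV21,AFLR26,CLWZ26}, we first orient a dominating core and
then extend its orientation. The core is supplied by the next theorem.

\begin{theorem}\label{thm:core}
If $d\ge10$ and $G$ is not centered, then $G$ has an $(R-5)$-step
dominating strongly oriented subgraph of diameter at most
$(18+2\eps)R+46\delta+79$.
\end{theorem}

With the classical extension bound, a core of diameter about
$(20+2\eps)R$ would lead to $F(d)$.
Theorem~\ref{thm:core} therefore gains $2R$, but loses a multiple of
$\delta$. We recover this loss by an improved extension bound, whose
saving grows with $\delta$.
Both gains have the same origin. If $x$ and $u$ are so far from $p$ that
$\dist(x,p)+\dist(p,u)>d$, then geodesics from $u$ to $x$ avoid $p$.
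Directing them away from $u$ gives routes which bypass the costly ears
near $p$.

Several ingredients come from earlier work.
Extension by rounds of ears is due to Chv\'atal and
Thomassen~\cite{CT78}, and red--blue colourings of a shortest-path tree
are used to improve it in~\cite{Joint26}.
Partitions by the distances to the ends of an edge appear
in~\cite{KLW10,BBRV21,WC22}, and partitions by the distances to two
remote vertices appear in~\cite{CLWZ26,Joint26}.
The splitting of a spanning tree into three labelled parts is an idea
of~\cite{AFLR26}.

Section~\ref{sec:extension} develops the extension bounds and settles the
centered case. Section~\ref{sec:core} proves both theorems, and
Section~\ref{sec:lower} discusses their sharpness.

\section{Extending an oriented subgraph}\label{sec:extension}

We build an oriented subgraph step by step, and call a vertex
\emph{covered} once it belongs to this subgraph.
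A \emph{region} is a proper subset $Z$ of $V(G)$.
Its \emph{depth} is the largest distance from one of its vertices to
$V(G)\setminus Z$, and $N(Z)$ denotes the set of vertices outside $Z$
with a neighbour in $Z$. The empty region has depth zero.
For $\alpha,\beta\ge0$, the region has \emph{cost} $(\alpha,\beta)$ if the
edges incident with $Z$ can be oriented so that every vertex of $Z$ is
reached from $N(Z)$ within $\alpha$ steps and reaches $N(Z)$ within
$\beta$ steps. Reversing all arcs shows that it then also has cost
$(\beta,\alpha)$.

\subsection{Rounds of ears}

A \emph{coloured forest of height $h$} on a region $Z$ consists of weights,
parents and colours, as follows.
Each $w\in Z\cup N(Z)$ has a weight $\omega(w)\in\{0,\ldots,h\}$.
Each $w\in Z$ has a \emph{parent}, which is a neighbour of smaller weight;
the edge joining them is a \emph{parent edge}.
The parent edges inside $Z$ divide $Z$ into trees, called
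\emph{branches}. A branch has exactly one vertex, its \emph{top}, whose
parent lies in $N(Z)$, and that parent is the \emph{base} of the branch.
Every vertex of $N(Z)$ is red, blue, or both.
Every branch is entirely red or entirely blue, and its colour is one of
the colours of its base.

A \emph{link} is an edge $ab$, with $a$ red and $b$ blue, which has an end
in $Z$ and is not a parent edge. Its \emph{ear} is the directed path or
cycle that runs along parent edges from the base of the branch of $a$ to
$a$, crosses to $b$, and runs along parent edges to the base of the branch
of $b$. The first part is omitted if $a\in N(Z)$, and the last if
$b\in N(Z)$.

\begin{lemma}[One round]\label{lem:round}
In a coloured forest of height $h$, one can recolour some branches that
are incident with no link so that the ears of all links form an oriented
subgraph with the following properties.
\begin{enumerate}
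\item[(a)] It covers the top of each branch whose base has both colours.
It also covers each vertex of $Z$ that originally has a neighbour
carrying the colour opposite to its own.
\item[(b)] Let $w\in Z$ lie on an ear from $a_0$ to $b_0$.
Then $a_0$ is red and $b_0$ is blue. The parts of the ear before and
after $w$ have lengths at most, respectively,
\[
 \begin{array}{lll}
 \omega(w)-\omega(a_0),&2h+1-\omega(w)-\omega(b_0)&\quad\text{if $w$ is red},\\
 2h+1-\omega(w)-\omega(a_0),&\omega(w)-\omega(b_0)&\quad\text{if $w$ is blue}.
 \end{array}
\]
In particular, they have lengths at most $2h-\omega(a_0)$ and
$2h-\omega(b_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a branch is incident with no link and that its base has both
colours. Only one parent edge leaves the branch, and this edge is not a
bridge. Hence a second edge leaves the branch. Changing the colour of the
branch turns that edge into a link and destroys no link.
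After finitely many such changes, every branch whose base has both colours
is incident with a link.

The ears direct parent edges away from the base in red branches and towards
it in blue branches. Each link receives only one direction, because it has
an end with only one colour. So the ears are compatible.

The top of a branch incident with a link is covered.
If $w\in Z$ originally has a neighbour of the opposite colour, then either
they are joined by a link, which is never destroyed, or $w$ is a top and
that neighbour is a base with both colours. This proves (a).
Part (b) holds because weights strictly decrease from a vertex to its
parent, both ends of a link have weight at most $h$, and
$1\le\omega(w)\le h$.
\end{proof}

We call an application of Lemma~\ref{lem:round} a \emph{round}.
When the colours of the branches are not specified, each branch takes any
colour of its base. A round orients no edge incident with a vertex of $Z$
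that it leaves uncovered. We first recover the classical bound.

\begin{corollary}[Chv\'atal and Thomassen~\cite{CT78}]\label{cor:CT}
Every region of depth at most $s$ has cost $(g(s),g(s))$.
Hence $\od(G)\le\diam(D)+2g(s)$ for every $s$-step dominating strongly
oriented subgraph $D$.
\end{corollary}
\begin{proof}
Use the weight $\omega(w)=\dist(w,V(G)\setminus Z)$, choose any parents,
and give every vertex of $N(Z)$ both colours.
One round covers all vertices of weight one, and joins each vertex it
covers to $N(Z)$ within $2s$ steps in both directions.
The rest of $Z$ has depth at most $s-1$.
Since $2s+g(s-1)=g(s)$, induction proves the first assertion.
For the second, take $Z=V(G)\setminus V(D)$.
\end{proof}

\subsection{Cycles through an edge}\label{sec:edge}

Let $pq$ be an edge and put $\lambda(w)=\dist(w,\{p,q\})$.
Partition $V(G)$ into $P$ and $Q$ by placing the vertices nearer to $p$
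in $P$, those nearer to $q$ in $Q$, and the equidistant vertices either
all in $P$ or all in $Q$.
Geodesics from $P$ to $p$ stay in $P$, and geodesics from $Q$ to $q$ stay
in $Q$. We may therefore fix trees $T_P$ and $T_Q$ on these sets, rooted
at $p$ and $q$, whose root paths are geodesics.

For each edge $ab\ne qp$ with $a\in Q$ and $b\in P$, take the directed
cycle which follows $pq$, then $T_Q$ to $a$, then $ab$, and then $T_P$
to $p$. There is such an edge because $pq$ is not a bridge.
These cycles are compatible, and we denote their union by $D_{pq}$.
It covers both ends of every edge between $P$ and $Q$.

\begin{proposition}\label{prop:centered}
If $d\ge2$ and $G$ is centered, then $\od(G)\le F(d)$.
\end{proposition}
\begin{proof}
For even $d$, apply Corollary~\ref{cor:CT} to a vertex of eccentricity $R$.
Now let $d=2R+1$, and let $p,q$ be adjacent vertices of eccentricity $R+1$.
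Place the set $M$ of equidistant vertices in $Q$, and start with
$D=D_{pq}$. Put
\[
 \omega(w)=\max\{\dist(w,p),\dist(w,q)\}-1\le R.
\]
Thus $\omega=\lambda$ outside $M$ and $\omega=\lambda-1$ on $M$.
The cycles defining $D_{pq}$ have length at most $2R+3$.
For the current oriented subgraph $D$, define
\[
 \din(w)=\min\{\dist_D(p,w),\dist_D(q,w)-1\},\quad
 \dout(w)=\min\{\dist_D(w,q),\dist_D(w,p)-1\}.
\]
Both are at most $2R$ on $D_{pq}$.
Covered vertices of $Q$ satisfy $\din\le\omega$, and we colour them red.
Covered vertices of $P$ satisfy $\dout\le\omega$, and we colour them blue.
The vertices of weight zero are $p$, $q$ and their common neighbours.
They are covered and satisfy both inequalities, so we give them both
colours.

An uncovered vertex outside $M$ takes its parent from $T_P$ or $T_Q$.
For an uncovered $w\in M$, take the next vertex on a geodesic to $p$.
This vertex is not in $P$, since $w$ is uncovered, so it lies in $M$ and
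has smaller weight. Perform a round of height $R$ on the uncovered
vertices. Afterwards $\din,\dout\le2R$ on all covered vertices.
As $\dist_D(p,q)=1$ and $\dist_D(q,p)\le2R+2$, we obtain
\[
 \diam(D)\le4R+\max\{3,2R+2\}=6R+2.
\]
In each branch, either the base has positive weight or the top is now
covered. So $D$ is $(R-1)$-step dominating, and
$\od(G)\le6R+2+2g(R-1)=F(d)$ by Corollary~\ref{cor:CT}.
\end{proof}

The case in which every vertex lies within distance $R$ of $\{p,q\}$ was
treated in~\cite{Joint26}.

\subsection{Savings from a distant vertex}

The next lemma is used both in the extension and in the construction of
the core.

\begin{lemma}[Bypass]\label{lem:bypass}
Let $T_P$ be a tree in $G$ with vertex set $P$ and root $p$, whose root
paths are geodesics of length at most $h$. Write $\lambda(w)=\dist(p,w)$
for $w\in P$. Let $D$ be an oriented subgraph whose vertices and arcs
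inside $P$ form a subtree $W$ of $T_P$, containing $p$ and directed towards
$p$. Suppose that $W$ contains every vertex of $P$ with a neighbour
outside $P$. Let $u\notin P$ and $c<\dist(p,u)$, and put
\[
 U=\{w\in P:\dist(w,u)\le\lambda(w)+c\}.
\]
Call $b\in U$ an \emph{entrance} if its parent in $T_P$ is not in $U$.
Then $D$ can be extended inside $P$ so that the following hold.
\begin{enumerate}
\item[(a)] The root path of every vertex of $U$ contains an entrance.
Every entrance $b$ is covered, reaches $p$ within $\lambda(b)$ steps,
and satisfies $2\lambda(b)\ge\dist(p,u)-c$.
\item[(b)] A newly covered $w\in U$ is reached from some $y\in V(W)$
within $\lambda(y)+\lambda(w)$ steps, and reaches $p$ within
$2h+\lambda(w)$ steps.
\item[(c)] A newly covered $w\notin U$ is reached from some $y\in V(W)$
within $\lambda(y)+2h$ steps, and reaches $p$ within $\lambda(w)$ steps.
\end{enumerate}
\end{lemma}
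\begin{proof}
The difference $\dist(w,u)-\dist(w,p)$ does not increase when $w$ moves
away from $p$ in $T_P$, or along a geodesic towards $u$.
Since $p\notin U$, the root path of a vertex of $U$ contains an entrance
$b$, and no proper ancestor of $b$ lies in $U$. Also
$\dist(p,u)\le\lambda(b)+\dist(b,u)\le2\lambda(b)+c$.

Fix a breadth-first-search tree of $G$ rooted at $u$.
From each uncovered entrance $b$, follow this tree towards $u$ up to the
first vertex $y$ of $W$. We meet $W$ before leaving $P$, so this path lies
in $U$. Direct it from $y$ to $b$, and direct the root path of $b$ in $T_P$
towards $p$.
Arcs of the first kind have both ends in $U$, have a previously uncovered
end, and point away from $u$. Arcs of the second kind have an end outside
$U$ and agree with $W$. Hence no conflict arises.

Every subpath of the $y$--$b$ path is a geodesic, so its length is at most
the sum of the $\lambda$-values of its ends.
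A vertex $w$ on it is therefore reached from $y$ within
$\lambda(y)+\lambda(w)$ steps, and reaches $p$ within
$\lambda(w)+2\lambda(b)$ steps.
An ancestor $w$ of $b$ is reached from $y$ within $\lambda(y)+2\lambda(b)$
steps, and reaches $p$ in $\lambda(w)$ steps.
\end{proof}

\begin{lemma}\label{lem:step}
Let $2\le k\le s\le R$ be integers with $\rho\ge d-s+3k-4$, and put
$\gamma=4s+g(s-k)$.
If every region of depth at most $s-1$ has cost $(\alpha,\beta)$, then
every region of depth at most $s$ has cost
\[
 \bigl(\max\{\alpha+s,\gamma\},\ \max\{\beta+2s,\gamma\}\bigr).
\]
\end{lemma}
\begin{proof}
Let $Z$ have depth at most $s$. Choose weights and parents as in
Corollary~\ref{cor:CT}, and give the vertices of $N(Z)$ both colours.
Take a maximal family of branches with no edge between any two of them.
Colour these branches blue and all others red.
A red branch is incident with a link by maximality, and a blue branch is
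incident with a link because $G$ is bridgeless.
Thus a round of height $s$ changes no colour. It covers all tops, and every
vertex of $Z$ with a neighbour in $N(Z)$ or in a branch of the other colour.

A covered red vertex is reached from $N(Z)$ within $s$ steps and returns
within $2s$ steps. The uncovered red vertices form a region of depth at most
$s-1$, all of whose outside neighbours are covered red vertices.
Orienting it at cost $(\alpha,\beta)$ gives the bounds $\alpha+s$ and
$\beta+2s$ for all red vertices.

Now let $P$ be a blue branch with top $p$. Its root paths are geodesics,
since $\omega$ changes by at most one along each edge, and so
$\lambda=\omega-1\le s-1$ on $P$.
Choose $u$ with $\dist(p,u)\ge\rho$. Then $u\notin P$, as $\rho\ge R\ge s$.
Put $c=d-s+k-1$, so that $\dist(p,u)-c\ge2k-3>0$.
No other blue branch is adjacent to $P$, so every vertex of $P$ with a
neighbour outside $P$ is covered. Hence Lemma~\ref{lem:bypass} applies with
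$h=s-1$. Each $y\in V(W)$ is reached from $N(Z)$ within $2s-\lambda(y)$
steps by Lemma~\ref{lem:round}(b), and $p$ reaches $N(Z)$ in one step.
After the bypass, every covered vertex of $P$ is therefore joined to $N(Z)$
within $4s$ steps in both directions.

If $x\in P$ and $\lambda(x)>s-k$, then $\dist(x,u)\le d\le\lambda(x)+c$,
so $x\in U$. The entrance $b$ on its root path has $\lambda(b)\ge k-1$,
and hence $\dist(x,b)\le s-k$.
Thus the uncovered part of $P$ has depth at most $s-k$, and its outside
neighbours lie in $P$. Corollary~\ref{cor:CT} gives the bound $\gamma$ in
both directions on $P$. The uncovered regions treated in this proof are
pairwise nonadjacent, so their orientations can be combined.
\end{proof}

Lemma~\ref{lem:step} saves $s$ steps in one direction. Reversal lets us
alternate the direction in which we save.

\begin{proposition}[Improved extension]\label{prop:extension}
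Let $m\ge1$ and $t\le R$ be integers such that $\rho\ge d-t+2m+3$ and
$\mu=t-m-1-\lceil m/4\rceil\ge0$.
Every $t$-step dominating strongly oriented subgraph $D$ satisfies
\[
 \od(G)\le\diam(D)+2g(t)-m\mu.
\]
\end{proposition}
\begin{proof}
Put $k=2+\lceil m/4\rceil\ge3$, and let $t-m<s\le t$. Then $s-k\ge\mu$.
Since $3\lceil m/4\rceil\le m+2$, we have
$d-s+3k-4\le d-t+2m+3\le\rho$, so Lemma~\ref{lem:step} applies. Moreover,
\[
 \gamma=g(s)-(2k-4)s+k(k-1)
 \le g(s)-(2k-4)(s-k)\le g(s)-\lceil m/2\rceil\mu.
\]
We claim that, for $0\le i\le m$ and $s=t-m+i$, every region of depth at
most $s$ has cost
\[
 \bigl(g(s)-\lceil i/2\rceil\mu,\ g(s)-\lfloor i/2\rfloor\mu\bigr).
\]
For $i=0$ this is Corollary~\ref{cor:CT}. For $i\ge1$, exchange the two
coordinates of the cost for $i-1$ and apply Lemma~\ref{lem:step}, using
$g(s-1)+s\le g(s)-\mu$ and $g(s-1)+2s=g(s)$.
The case $i=m$, applied to $V(G)\setminus V(D)$, proves the proposition.
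\end{proof}

\section{Construction of the core}\label{sec:core}

In this section $d\ge10$. Fix a vertex $z$ of eccentricity $\rho$ and a
breadth-first-search tree $T$ rooted at $z$, and write $\ell(w)=\dist(z,w)$.

\subsection{Splitting the tree}

A \emph{splitting} consists of a set $C$ and a labelling of one of two kinds.
Either $C=\{v\}$ and each component of $T-v$ has a label from $\{1,2,3\}$,
or $C=\{v,v'\}$ for an edge $vv'$ of $T$ and the two components of $T-vv'$
have labels $1$ and $2$.
An edge of $G-C$ is \emph{mixed} if its ends have different labels.
A mixed edge is not in $T$, and its fundamental cycle contains $C$.
Let $X$ be the set of ends of mixed edges. Distances to the empty set are
infinite. The following lemma refines the central-bag argument
of~\cite{AFLR26}.

\begin{lemma}[A central splitting]\label{lem:split}
There is a splitting, with $|C|=1$ if $d$ is even, such that $\ell\le\delta$
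on $C$ and every vertex $x$ satisfies
\begin{equation}\label{eq:split}
 \dist(x,C)\le R\qquad\text{or}\qquad\dist(x,X)\le d-R-|C|.
\end{equation}
\end{lemma}
\begin{proof}
Put $r=d-R-1$. A union $A$ of components of $T-v$ \emph{traps} a vertex
$x\in A$ \emph{at} $v$ if $\dist(x,v)>R$, and $x$ has distance greater than
$r$ from both ends of every edge of $G-v$ with exactly one end in $A$.
Two disjoint unions cannot both trap a vertex at $v$. Indeed, a path
between the trapped vertices either passes through $v$ and has length at
least $2R+2$, or leaves one union and enters the other within $G-v$ and
has length at least $2r+3$. Both numbers exceed $d$.

Suppose first that no single component of $T-v$ traps a vertex at $v$.
If the union of all components traps none, label them all $1$.
Otherwise list the components, and take the shortest initial segment whose
union traps a vertex. Label its last component $1$, its other components
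$2$, and the remaining components $3$.
In both cases no label class traps a vertex, which gives~\eqref{eq:split}
for $C=\{v\}$.

Now walk down $T$ from $z$. Move from the current vertex $v'$ to a child
$v$ whenever the subtree rooted at $v$ traps a vertex $y$ at $v'$.
In that case $\rho\ge\ell(y)\ge\ell(v')+R+1$, so $\ell(v)\le\delta$.
Let $v$ be the vertex at which the walk stops.
By the preceding paragraph, we may assume that some component $A$ of $T-v$
traps a vertex $x$ at $v$. This component must contain the parent $v'$ of
$v$. The subtree $B$ rooted at $v$ traps a vertex $y$ at $v'$.
Take $C=\{v,v'\}$, with label classes $A$ and $B$.

For $w\in A$, consider a geodesic from $w$ to $y$.
If it contains $v'$, then $\dist(w,v')\le r$.
Otherwise it traverses an edge $ab$ from $A\setminus\{v'\}$ to $B$.
Then $\dist(b,y)>r$, so it reaches $b$ within $R$ steps, and either $b=v$
or $ab$ is mixed. Consequently,
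\[
 \dist(w,v')\le r,\qquad\dist(w,v)\le R,
 \qquad\text{or}\qquad\dist(w,X)\le R-1.
\]
If $d$ is even, then $r=R-1$, and for $w=x$ each alternative contradicts
the fact that $x$ is trapped. So $d$ is odd and $r=R$.
This proves~\eqref{eq:split} on $A$, and exchanging the roles of
$(A,v',x)$ and $(B,v,y)$ proves it on $B$.
\end{proof}

Fix such a splitting, and let $p$ be a vertex of largest eccentricity in $C$.
Write $\tau(w)$ for the length of the $p$--$w$ path in $T$, and put
\[
 h=R+2\delta,\qquad Y=\{y\in X:\ell(y)\ge\delta+13\}.
\]
Then $\dist(p,w)\le\tau(w)\le h$ for every $w$.
To deal with $X\setminus Y$, we quote the following result.

\begin{lemma}[Ai, Feng, Lei and Ren {\cite[Lemma~3.3]{AFLR26}}]\label{lem:group}
Let $H$ be a connected bridgeless graph with at least two vertices and a
spanning tree $T'$. Suppose that all fundamental cycles pass through a
vertex $p$ and have length at most $L$. Suppose also that the components of
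$T'-p$ can be labelled from $\{1,2,3\}$ so that every non-tree edge avoiding
$p$ joins different labels. Then $H$ has a strongly oriented spanning
subgraph of diameter at most $3(L-1)$.
\end{lemma}

A mixed edge with an end outside $Y$ has a fundamental cycle of length at
most $2\delta+26$. Apply Lemma~\ref{lem:group} to the union $H$ of these
cycles, with $T'=H\cap T$ and the labels of the splitting.
We obtain a strongly oriented subgraph $K$ with
\begin{equation}\label{eq:K}
 \{p\}\cup(X\setminus Y)\subseteq V(K),\qquad\diam(K)\le6\delta+75.
\end{equation}
If there is no such mixed edge, let $K$ consist of $p$ alone.

We shall pay for $K$ only once, at the end. Until then, directed walks are
allowed to jump between vertices of $K$ at no cost.
Given a root $o$, let $\din(w)$ and $\dout(w)$ now denote the least lengths
of such walks from $o$ to $w$ and from $w$ to $o$ in the current oriented
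subgraph. We call this subgraph \emph{$(\alpha,\beta)$-bounded} if it covers
$C\cup V(K)$ and
\[
 \din(w)\le\alpha+\tau(w),\qquad\dout(w)\le\beta+\tau(w)
 \qquad\text{for every covered }w.
\]
A \emph{tree round} is a round on the set $Z$ of uncovered vertices in which
$\omega=\tau$, parents are taken along $T$ towards $p$, and all vertices of
$N(Z)$ have both colours. The branches may be coloured arbitrarily.
By Lemma~\ref{lem:round}, a tree round covers every neighbour of a previously
covered vertex. If it is applied to an $(\alpha,\beta)$-bounded subgraph, then
afterwards all covered vertices satisfy $\din\le\alpha+2h$ and
$\dout\le\beta+2h$.

\subsection{The first two layers}

Two tree rounds cost $8h$ in total. The next lemma achieves the effect we
need more cheaply when $d$ is even. When $|C|=2$, it also connects the two
vertices of $C$ at essentially no extra cost.

\begin{lemma}\label{lem:first}
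If $G$ is not centered, then for some root there is an
$(\alpha,\beta)$-bounded oriented subgraph $D$ with
$\alpha+\beta\le(6+2\eps)h+4$ such that every vertex lies within distance
$R-2$ of $V(D)$ or within distance $R$ of $Y$.
\end{lemma}
\begin{proof}
Suppose first that $d$ is odd and $C=\{p\}$.
By~\eqref{eq:split} and~\eqref{eq:K}, every vertex is within distance $R$ of
$V(K)\cup Y$. Start from $V(K)$, with no arcs and root $p$, and perform two
tree rounds. Then $\alpha=\beta=4h$ suffices.

In the remaining cases, every vertex is within distance $R$ of $C$ or within
distance $R-1$ of $V(K)\cup Y$. Let $u$ be a vertex farthest from $p$.
Since $G$ is not centered, the choice of $p$ gives $\dist(p,u)>d-R$.
If $d$ is even, let $q$ follow $p$ on a geodesic to $u$, and place the
vertices equidistant from $p$ and $q$ in $P$.
If $d$ is odd, write $C=\{p,q\}$ and place the equidistant vertices in $Q$.
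In the notation of Section~\ref{sec:edge}, both cases give $u\in Q$ and
$\lambda\le\tau\le h$.

Take $q$ as the root and start with $D_{pq}$. Its defining cycles have length
at most $2h+2$. Hence $\din,\dout\le2h+1$ on $D_{pq}$, and each covered
$y\in P$ has $\din(y)\le2h+1-\lambda(y)$.
Apply Lemma~\ref{lem:bypass} to $T_P$ and $u$, with $c=d-R$.
The newly covered vertices satisfy
\begin{equation}\label{eq:new}
 \begin{array}{lll}
 \din(w)\le2h+1+\lambda(w),&\dout(w)\le2h+1+\lambda(w)&\quad\text{if }w\in U,\\
 \din(w)\le4h+1,&\dout(w)\le1+\lambda(w)&\quad\text{if }w\notin U.
 \end{array}
\end{equation}

If $d$ is odd, also perform a round on the uncovered part of $Q$, with weight
$\lambda$ and parents from $T_Q$. The outside neighbours of this region lie in
$Q$ and satisfy $\din\le\lambda$. Colour them red, and give $q$ both colours.
This round covers the remaining neighbours of $q$, and each vertex that it
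adds satisfies $\din,\dout\le2h$.

Now declare all vertices of $K$ covered. Let $S$ consist of $V(K)$, the vertex
$q$, the entrances adjacent to $p$, and, if $d$ is odd, the neighbours of $q$.
Recall that $p\in V(K)$ and that jumps within $K$ are free.
By the preceding bounds and Lemma~\ref{lem:bypass}(a), all vertices of $S$
satisfy
\[
 \din\le\alpha_0=2h+2,\qquad\dout\le\beta_0=2\eps h+2.
\]

We claim that every $x$ with $\dist(x,C)\le R$ is within distance $R-1$ of $S$
or within distance $R-2$ of a covered vertex.
If $x\in Q$, then $\dist(x,q)\le R-1+\eps$, so $\dist(x,S)\le R-1$.
If $x\in P$, then $\lambda(x)\le R$, and we may assume equality because
$p\in S$. Then $\dist(x,u)\le d=\lambda(x)+c$, so $x\in U$.
Let $b$ be the entrance on its root path.
If $\lambda(b)=1$, then $b\in S$ and $\dist(x,b)=R-1$.
Otherwise $\dist(x,b)\le R-2$. This proves the claim.

It therefore suffices to cover all neighbours of $S$.
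Put $\omega=0$ on $S$ and $\omega=\lambda$ elsewhere.
Colour a covered vertex red if $\din\le\alpha_0+\omega$, and blue if
$\dout\le\beta_0+\omega$. Vertices of $S$ receive both colours.
Every other covered vertex receives at least one: those in the second line
of~\eqref{eq:new} are blue, and all the rest are red.
Give each uncovered vertex a parent in $S$ if possible, and its parent in $T_P$
or $T_Q$ otherwise.
A round covers the neighbours of $S$, and its new vertices satisfy
$\din\le\alpha_0+2h$ and $\dout\le\beta_0+2h$.
Together with the earlier bounds and $\lambda\le\tau$, this shows that the
resulting subgraph is $(\alpha_0+2h,\beta_0+2h)$-bounded, as required.
\end{proof}

\subsection{Three further rounds}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Start with the subgraph of Lemma~\ref{lem:first}.
Since $C$ is covered, each branch in a tree round has a single label.
Perform a tree round in which exactly the branches labelled $1$ are initially
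red, and then one in which exactly the branches labelled $2$ are initially red.
By Lemma~\ref{lem:round}(a), both ends of every mixed edge are now covered.
In particular, $Y$ is covered.

If $Y=\varnothing$, perform a third tree round. Otherwise call a vertex $w$
\emph{inner} if
\[
 \ell(w)\le\dist(w,Y)+\delta+4,
\]
and \emph{outer} if not.
Moving along $T$ towards $z$ takes inner vertices to inner vertices, and $p$ is
inner because $\ell(p)\le\delta$. So the inner vertices form a subtree of $T$
containing $p$. Moving one step closer to $Y$ takes outer vertices to outer
vertices.

Give the inner vertices weight $\tau$, and give the uncovered ones parents
along $T$ towards $p$. Give each outer vertex $w$ the weight
$\dist(w,Y)<\ell(w)\le h$ and, if it is uncovered, a parent closer to $Y$.
Each branch is then entirely inner or entirely outer.
Colour the inner branches red and the outer branches blue, give all covered
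vertices both colours, and perform a round.
Afterwards both ends of every edge between an inner and an outer vertex are
covered.

We show that the covered set is now $(R-5)$-step dominating.
Each of the three rounds covers all neighbours of previously covered vertices.
By Lemma~\ref{lem:first}, and since $Y$ is covered, we need only consider a
vertex $x$ with $R-4\le\dist(x,Y)\le R$.
It is inner, because $\ell(x)\le R+\delta$.
On the other hand, a vertex $w$ with $\dist(w,Y)\le4$ has $\ell(w)\ge\delta+9$
and is outer. The last inner vertex on a shortest path from $x$ to $Y$ is
therefore covered and lies within distance $R-5$ of $x$.

All covered vertices satisfy $\din\le\alpha+6h$ and $\dout\le\beta+6h$.
Finally, add the arcs of $K$, overriding any directions already given to their
edges. If a walk meets $V(K)$, replace its part between the first and last
visits by a shortest directed path in $K$. The remaining parts use no jump and
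no edge of $K$, so they are unaffected.
By~\eqref{eq:K}, the resulting subgraph is strong and has diameter at most
\[
 \alpha+\beta+12h+6\delta+75
 \le(18+2\eps)(R+2\delta)+6\delta+79
 \le(18+2\eps)R+46\delta+79.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:centered} and the known bound $f(d)\ge F(d)$,
it suffices to prove~\eqref{eq:gap} for a graph $G$ that is not centered.
Let $D$ be the core from Theorem~\ref{thm:core}.
Since $g(R-5)=g(R)-10R+20$ and $F(d)-d=2g(R)-2R+\eps(2R+1)$, we have
\begin{equation}\label{eq:total}
 \diam(D)+2g(R-5)\le F(d)-d+46\delta+119.
\end{equation}
If $\delta\le10$, then Corollary~\ref{cor:CT} gives~\eqref{eq:gap}.

Let $\delta\ge11$, and put $t=R-5$ and
$m=\min\{100,\lfloor(\delta-9)/2\rfloor\}\ge1$.
Then $d-t+2m+3\le R+2m+9\le\rho$.
As $R\ge290$, Proposition~\ref{prop:extension} applies with
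$\mu\ge R-131\ge R/2\ge145$.
If $m<100$, then $\delta\le2m+10$, and so $46\delta-m\mu\le460$.
If $m=100$, then $m\mu\ge50R\ge46(R+1)\ge46\delta$.
In both cases, subtracting $m\mu$ from~\eqref{eq:total} gives~\eqref{eq:gap}.
\end{proof}

\section{Sharpness of the bounds}\label{sec:lower}

We recall the rooted graphs behind the classical lower
bound~\cite{CT78,KLW10}.
The graph $B_0$ is a single vertex. For $r\ge1$, the root of $B_r$ lies on a
cycle of length $2r+1$, and each of its two neighbours on that cycle is the root
of a copy of $B_{r-1}$.
The root of $B_r$ has eccentricity $r$. In every strong orientation, the largest
directed distance from the root and the largest directed distance to the root
both equal $g(r)$; see~\cite[Lemma~4.1]{AFLR26}.
Two copies of $B_R$ with a common root have diameter $2R$ and oriented diameter
$F(2R)$. Two copies rooted at adjacent vertices of a cycle of length $2R+3$ give
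diameter $2R+1$ and oriented diameter $F(2R+1)$;
see~\cite[Proposition~4.2]{AFLR26}.
A small variation shows that the term $-d$ in~\eqref{eq:gap} is the right one for
even diameters.

\begin{proposition}
For every even $d\ge4$, there is a bridgeless graph $G$ of diameter $d$ which is
not centered and satisfies $\od(G)\ge F(d)-d+2$.
\end{proposition}
\begin{proof}
Root two copies of $B_{R-1}$ at adjacent vertices $p,q$ of a cycle of length
$2R+3$. The diameter is $(R-1)+(R+1)=d$.
Every vertex has distance at least $R+1$ from some vertex of the cycle, so the
graph is not centered.
Since $p$ and $q$ are cut vertices, a strong orientation restricts to a strong
orientation of the cycle and of each copy. We may thus assume that the directed
distance from $q$ to $p$ is $2R+2$.
Suitable vertices in the copies at $q$ and $p$ are then at directed distance
$2g(R-1)+2R+2=F(d)-d+2$.
\end{proof}

Some restriction on $d$ is necessary in Theorem~\ref{thm:main}, since
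$f(2)=F(2)+2$ and $f(3)=F(3)+1$. We have not optimized the constant $580$.
It remains open whether $f(d)=F(d)$ holds throughout the range $4\le d\le579$,
where the difference is at most $18$ by~\cite{Joint26}.

\end{document}
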